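\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bG}{\mathbf{\Gamma}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A barrier method for parabolic SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pascucci and Pesce on the fundamental solution of a linear
parabolic SPDE: existence, two-sided Gaussian bounds and Gaussian bounds for two spatial
derivatives. After the It\^o-Wentzell change of variables, we obtain the fundamental solution from
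the maximum principle, using powers of a single Gaussian kernel as barriers. The proof needs no
parametrix expansion, no Chapman-Kolmogorov identity and no chaining argument. It also shows that a
moment condition in the original statement can be dropped.
\end{abstract}

\section{Introduction}
In filtering theory, the conditional density of a partially observed diffusion is described by a
stochastic partial differential equation (SPDE) whose coefficients are random and rough in time.
The fundamental solution of this equation takes the place of the transition density, and it is
natural to compare it with a Gaussian kernel.

We work on a complete probability space $(\Omega,\F,P)$ carrying a filtration $(\F_t)$ of complete
$\sigma$-fields and independent $(\F_t)$-Wiener processes $W^1,\dots,W^{d_1}$. The equation is
\begin{equation}\label{SPDE}
 du_t(x)=\big(\mathbf{L}_tu_t(x)+\mathbf{f}_t(x)\big)dt+\sigma^{ik}_t(x)\partial_iu_t(x)\,dW^k_t,\qquad
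 \mathbf{L}_t=\tfrac12\mathbf{a}^{ij}_t\partial_{ij}+\mathbf{b}^i_t\partial_i+\mathbf{c}_t,
\end{equation}
for $t\in[0,T]$ and $x\in\R^d$. Repeated indices are summed, and the matrix $\mathbf{a}$ may be
taken symmetric. The free term $\mathbf{f}$ does not enter the definition of the fundamental
solution.

Pascucci and Pesce \cite{PP} proved that \eqref{SPDE} has a fundamental solution with Gaussian
bounds, and they treated a degenerate equation in \cite{PP2}. They remove the noise by a stochastic
flow and apply Levi's parametrix method to the resulting PDE. That method requires summing a series
of singular kernels, proving that the sum is H\"older continuous and differentiating volume
potentials; for the last two steps they refer to the arguments of \cite{Friedman}. Their lower bound
then goes through the representation of solutions of the Cauchy problem, the Chapman-Kolmogorov
identity and Aronson's chaining argument (see \cite{FS}). For deterministic equations in
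non-divergence form, Gaussian bounds are also obtained by versions of Levi's method in
\cite{CM,DKL}. A different route, valid for less regular coefficients, rests on the Krylov-Safonov
theorem and on a Harnack inequality for the adjoint operator \cite{KLS}.

In this paper we replace all of these steps with a comparison argument. Let $\Hh$ be the parabolic
operator produced by the change of variables, and let $Z$ be the Gaussian kernel with coefficients
frozen at the pole. We show that an explicit combination $V$ of two powers of $Z$ satisfies
$\Hh V\ge|\Hh Z|$ and is less singular than $Z$. The solutions that coincide with $Z$ shortly after
the initial time are therefore trapped between $Z-V$ and $Z+V$, and they converge to the fundamental
solution. A third power of $Z$ gives the lower bound in one comparison. The derivative bounds follow
by interpolation. Apart from the maximum principle, we only need to solve the Cauchy problem for
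bounded regular data in unweighted H\"older spaces. Both facts have short proofs, which we include.

The probabilistic part is also lighter. The inverse Jacobian of the flow is bounded by compactness,
with no formula for its determinant. Moreover, one change of variables serves all initial times, so
the random constants are automatically independent of the pole. Beyond textbook calculus, we quote
only Kunita's theorem on stochastic flows and the It\^o-Wentzell formula, both of which are also
quoted in \cite{PP}.

Several ingredients are borrowed. The reduction to a PDE, the use of Sobolev embedding to control
the flow and the time-dependent kernel $Z$ are taken from \cite{PP}. The equation for the inverse
flow is in \cite[Section 4.4]{Kunita}. Singular solutions of elliptic equations were studied through
barriers by Gilbarg and Serrin \cite{GS}, and Gaussian comparison functions are classical in
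parabolic theory (see \cite{IKO} and \cite[Lemma 3.1]{Esc}). The results of Section \ref{prelim} are
known \cite{Brandt,Lorenzi,KP}. Our proof of the Schauder estimate combines mollification, in the
spirit of \cite{Trudinger}, with freezing at the point of evaluation, as in \cite{CHM,CHN}. Our
contribution is the choice of barriers in Proposition \ref{barriers} and the construction based on
them.

Section \ref{sec2} contains the assumptions and the main statement, Theorem \ref{main}. The reduction
to a PDE is carried out in Section \ref{sec3}. In Section \ref{sec4} we develop the barrier method
and conclude the proof.

\section{Assumptions and main results}\label{sec2}
Fix $\alpha\in(0,1)$. For a function $F$ on $\R^d$, an integer $j\ge0$ and a function $f=f_t(x)$ on a
strip $[s,T]\times\R^d$, we write
\[
 |F|_j=\sum_{i\le j}\sup|\nabla^iF|,\quad
 [F]_\alpha=\sup_{x\ne y}\frac{|F(x)-F(y)|}{|x-y|^\alpha},\quad
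 |F|_{j+\alpha}=|F|_j+[\nabla^jF]_\alpha,\quad \|f\|_\gamma=\sup_t|f_t|_\gamma .
\]
Matrices carry the operator norm. A random field is called predictable if it is so for each fixed
$x$. We use the following spaces:
\begin{itemize}
 \item $bC^\gamma_{s,T}$, the Banach space of Borel functions with $\|f\|_\gamma<\infty$;
 \item $\mathbf{bC}^\gamma_{s,T}$, the predictable fields that a.s.\ belong to $bC^\gamma_{s,T}$;
 \item $\mathbf{C}^2_{s,T}$, the predictable fields that are a.s.\ twice continuously differentiable
 in $x$.
\end{itemize}
A function $\varphi$ is \emph{non-rapidly increasing} if $e^{-\delta|x|^2}\varphi(x)$ is bounded for
each $\delta>0$. We denote by $G(A,\cdot)$ the centered Gaussian density with covariance matrix $A$.
Thus $G_\mu(t,x):=G(\mu tI,x)$ is the fundamental solution of $\partial_t-\frac\mu2\Delta$.

\begin{definition}\label{def}
A random function $\bG(t,x;\tau,\xi)$, with $0\le\tau<t\le T$ and $x,\xi\in\R^d$, is a fundamental
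solution of \eqref{SPDE} if the following hold for each $(\tau,\xi)$:
\begin{itemize}
 \item[i)] for $\tau<s\le T$, the field $u=\bG(\cdot,\cdot;\tau,\xi)$ is in $\mathbf{C}^2_{s,T}$ and,
 almost surely,
 \begin{equation}\label{integral}
  u_t(x)=u_s(x)+\int_s^t\mathbf{L}_ru_r(x)\,dr+\int_s^t\sigma^{ik}_r(x)\partial_iu_r(x)\,dW^k_r,
  \qquad t\in[s,T],\ x\in\R^d;
 \end{equation}
 \item[ii)] if $\varphi$ is continuous and non-rapidly increasing then, almost surely,
 \begin{equation}\label{initial}
  \int_{\R^d}\bG(t,x;\tau,y)\varphi(y)\,dy\longrightarrow\varphi(\xi)\qquad
  \text{as }(t,x)\to(\tau,\xi),\ t>\tau.
 \end{equation}
\end{itemize}
\end{definition}

\begin{assumption}[\bf Coercivity]\label{A1}
The matrix $\mathbf{A}=(\mathbf{a}^{ij}-\sigma^{ik}\sigma^{jk})$ a.s.\ satisfies
$\mathbf{A}_t(x)\ge\lambda_0I$ for all $t,x$, where $\lambda_0$ is a positive random variable.
\end{assumption}

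\begin{assumption}[\bf Regularity]\label{A2}
$\mathbf{a}^{ij},\mathbf{b}^i,\mathbf{c}\in\mathbf{bC}^\alpha_{0,T}$ and
$\sigma^{ik}\in\mathbf{bC}^{3+\alpha}_{0,T}$.
\end{assumption}

\begin{assumption}[\bf Decay]\label{A3}
For some $\varepsilon>0$ and some finite random variable $M$, almost surely
$(1+|x|^2)^\varepsilon|\nabla^j\sigma_t(x)|\le M$ for all $t,x$ and $j=1,2,3$.
\end{assumption}

These are the hypotheses of \cite{PP}, except that we do not ask for $M\in L^{\bar p}(\Omega)$ with
$\bar p>\max\{2,d,\frac d{2\varepsilon}\}$. The estimates are expressed through the flow of the
equation
\begin{equation}\label{SDE}
 X_{\tau,t}(x)=x-\int_\tau^t\sigma^k_r(X_{\tau,r}(x))\,dW^k_r .
\end{equation}
We put $X_t=X_{0,t}$. If $\|\sigma\|_{3+\alpha}$ is bounded by a constant, Kunita's theorem
\cite[Theorems 4.6.4 and 4.6.5]{Kunita} provides a version with the following properties. Almost
surely, every $X_t$ is a $C^3$-diffeomorphism of $\R^d$, the derivatives $\nabla^jX_t(x)$,
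$0\le j\le3$, are continuous in $(t,x)$, and $X_{\tau,t}=X_t\circ X_\tau^{-1}$. Moreover, the
derivatives solve the equations obtained by differentiating \eqref{SDE}.

The same holds under our assumptions, by localization. Indeed, the process
\[
 N_t=|\sigma_t|_{3+\alpha}+\max_{1\le j\le3}\sup_x(1+|x|^2)^\varepsilon|\nabla^j\sigma_t(x)|
\]
is predictable and a.s.\ bounded. By local uniqueness, replacing $\sigma_t$ with
$\sigma_t1_{\{N_t\le n\}}$ does not change the solution on the event $\{\sup_tN_t\le n\}$, and these
events exhaust $\Omega$ up to a null set. (Suprema of measurable processes are random variables,
because the probability space is complete.)

\begin{theorem}\label{main}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A3}, equation \eqref{SPDE} has a fundamental solution
$\bG$. There are positive random variables $\mu_1,\mu_2$ such that, almost surely, for all
$0\le\tau<t\le T$ and $x,\xi\in\R^d$,
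\begin{gather}
 \mu_2^{-1}G_{1/\mu_1}\big(t-\tau,X_{\tau,t}^{-1}(x)-\xi\big)\le\bG(t,x;\tau,\xi)
 \le\mu_2G_{\mu_1}\big(t-\tau,X_{\tau,t}^{-1}(x)-\xi\big),\label{m1}\\
 |\nabla_x^j\bG(t,x;\tau,\xi)|\le\frac{\mu_2}{(t-\tau)^{j/2}}\,
 G_{\mu_1}\big(t-\tau,X_{\tau,t}^{-1}(x)-\xi\big),\qquad j=1,2.\label{m2}
\end{gather}
\end{theorem}
The theorem is proved in Section \ref{final}.

\subsection{Heat equation and powers of the Gaussian kernel}
The following observation, which serves only as motivation, explains the choice of barriers. For the
heat kernel $Z=G_1$ and $\theta>0$,
\[
 \big(\partial_t-\tfrac12\Delta\big)(t^\gamma Z^\theta)
 =\Big(\frac\gamma t+\frac{\theta(1-\theta)}2\,\frac{|x|^2}{t^2}\Big)t^\gamma Z^\theta .
\]
When $\gamma>0$ and $\theta<1$, this is a supersolution with a margin as large as its own second
derivatives. It therefore survives a small perturbation of the leading coefficients. When $\theta$
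is close to $1$, it is singular enough to absorb the error made by freezing H\"older coefficients at
the pole. Far from the pole the perturbation is not small, and there we use a small $\theta$.
Finally, a large $\theta$ gives a subsolution outside a paraboloid.

\section{It\^o-Wentzell change of coordinates}\label{sec3}
We write $\hat f_t(x)=f_t(X_t(x))$, $Y_t=(\nabla X_t)^{-1}$ and
$\nabla^2F[\beta,\beta]=\beta^i\beta^j\partial_{ij}F$. We use the following special case of
\cite[Theorem 3.1]{Krylov}.

\begin{theorem}[\bf It\^o-Wentzell]\label{IW}
Let $dF_t(y)=f_t(y)dt+g^k_t(y)dW^k_t$ for each $y$, where all fields are predictable. Suppose that,
almost surely, $F,\nabla F,\nabla^2F$ are continuous in $(t,y)$, while $f,g^k,\nabla g^k$ are
continuous in $y$ and locally bounded in $(t,y)$. If $d\Xi_t=\beta^0_tdt+\beta^k_tdW^k_t$ with
predictable, a.s.\ bounded coefficients, then
\[
 d\big(F_t(\Xi_t)\big)=\big(f+\nabla F\beta^0+\tfrac12\nabla^2F[\beta^k,\beta^k]
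 +\nabla g^k\beta^k\big)_t(\Xi_t)\,dt+\big(g^k+\nabla F\beta^k\big)_t(\Xi_t)\,dW^k_t .
\]
\end{theorem}

\begin{proposition}\label{flow}
Almost surely, $\|\nabla X\|_{1+\alpha}+\|Y\|_1<\infty$.
\end{proposition}
\begin{proof}
By the localization in Section \ref{sec2}, we may assume that $N_t$ is bounded by a constant. For
$j=1,2,3$ we have
\begin{equation}\label{variation}
 d\nabla^jX_t=-\Big(\nabla\sigma^k_t(X_t)\nabla^jX_t+\sum_{i=2}^j\nabla^i\sigma^k_t(X_t)\,
 Q_{ij}(\nabla X_t,\dots,\nabla^{j-1}X_t)\Big)dW^k_t,
\end{equation}
where the $Q_{ij}$ are polynomials. By the Burkholder and Gronwall inequalities and induction on $j$,
every moment of $\nabla^jX_t(x)$ is bounded uniformly in $(t,x)$. The same is true of $X_t(x)-x$,
since $\sigma$ is bounded. Each term on the right of \eqref{variation} contains a factor
\[
 |\nabla^i\sigma_t^k(X_t(x))|\le C(1+|x|)^{-2\varepsilon}(1+|X_t(x)-x|)^{2\varepsilon},\qquad 1\le i\le3 .
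\]
Hence the Burkholder and H\"older inequalities give, for every $p\ge2$,
\[
 E[D(x)^p]\le C_p(1+|x|)^{-2\varepsilon p},\qquad
 D(x):=\sup_t\big(|\nabla X_t(x)-I|+|\nabla^2X_t(x)|+|\nabla^3X_t(x)|\big).
\]
Take $p$ with $2\varepsilon p>d$ and $1-d/p\ge\alpha$. Then $D\in L^p(\R^d)$ almost surely. By
Morrey's inequality, the $C^\alpha$ norms of $\nabla X_t-I$ and $\nabla^2X_t$ on the ball $B(x,1)$
are at most $C\|D\|_{L^p(B(x,1))}$, for all $t$. It follows that $\|\nabla X\|_{1+\alpha}<\infty$,
and also that $\nabla X_t(x)\to I$ as $|x|\to\infty$, uniformly in $t$. Thus the continuous function
$Y$ is bounded, and so is $\partial_iY=-Y(\partial_i\nabla X)Y$.
\end{proof}

Put $m=(\nabla\sigma^k)\sigma^k$ and define
\begin{equation}\label{L}
 L_t=\tfrac12a^{ij}_t\partial_{ij}+b^i_t\partial_i+c_t,\qquad
 a=Y\hat{\mathbf{A}}Y^*,\quad
 b=Y\big(\hat{\mathbf{b}}-\hat m-\tfrac12a^{ij}\partial_{ij}X\big),\quad c=\hat{\mathbf{c}} .
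\end{equation}
By the chain rule, every $u$ of class $C^2$ in $x$ satisfies
\begin{equation}\label{conj}
 L_t\hat u_t=\big(\mathbf{L}_tu_t-\nabla u_t\,m_t-\tfrac12\nabla^2u_t[\sigma_t^k,\sigma_t^k]\big)\circ X_t .
\end{equation}

\begin{theorem}\label{reduction}
The coefficients $a,b,c$ belong to $\mathbf{bC}^\alpha_{0,T}$, and
$a\ge\lambda_0\|\nabla X\|_0^{-2}I$. Let $v\in\mathbf{C}^2_{s,T}$ solve $dv_t=L_tv_t\,dt$, with
$v,\nabla v,\nabla^2v$ continuous in $(t,x)$. Then $u_t=v_t\circ X_t^{-1}$ belongs to
$\mathbf{C}^2_{s,T}$ and satisfies \eqref{integral}.
\end{theorem}
\begin{proof}
The first assertion follows from Proposition \ref{flow} and Assumptions \ref{A1} and \ref{A2}. The
predictable fields
\[
 \beta^k=Y\hat\sigma^k,\qquad \beta^0=Y\big(\hat m-\tfrac12\nabla^2X[\beta^k,\beta^k]\big)
\]
are a.s.\ bounded and locally Lipschitz in space, uniformly in time. So the equation
$d\Xi_t=\beta^0_t(\Xi_t)dt+\beta^k_t(\Xi_t)dW^k_t$, $\Xi_0=x$, has a solution on $[0,T]$. Theorem
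\ref{IW} with $F=X$, $f=0$ and $g^k=-\hat\sigma^k$ gives $d(X_t(\Xi_t))=0$. Hence
$\Xi_t=X_t^{-1}(x)$ and $u_t(x)=v_t(\Xi_t)$. Since $v=\hat u$, we have
\[
 \nabla v\,\beta^k=(\nabla u\,\sigma^k)\circ X,\qquad
 \nabla v\,\beta^0+\tfrac12\nabla^2v[\beta^k,\beta^k]
 =\big(\nabla u\,m+\tfrac12\nabla^2u[\sigma^k,\sigma^k]\big)\circ X .
\]
Theorem \ref{IW} with $F=v$, together with \eqref{conj}, now gives \eqref{integral} for each $x$. The
other terms of \eqref{integral} are continuous in $(s,t,x)$. So the stochastic integral has a
continuous version, for which the identity holds at all points at once.
\end{proof}

\section{Time-dependent barriers}\label{sec4}
Until Section \ref{final}, $L_t=\frac12a^{ij}_t\partial_{ij}+b^i_t\partial_i+c_t$ is a deterministic
operator with Borel coefficients, and
\[
 \Hh=\partial_t-L_t .
\]

\begin{assumption}\label{a}
For some $\lambda\ge1$, the matrix $a$ is symmetric, $a\ge\lambda^{-1}I$ and
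$\|a\|_\alpha,\|b\|_\alpha,\|c\|_\alpha\le\lambda$.
\end{assumption}

Constants depend only on $\lambda,\alpha,d,T$, and $C$ may change from line to line. Let $\U_s$ be
the class of functions $u\in bC^{2+\alpha}_{s,T}$ that are Lipschitz in $t$, uniformly in $x$.
Relations involving $\Hh u$ are understood for every $x$ and almost every $t$. The frozen Gaussian
kernel is
\[
 Z(t,x;\tau,\xi)=G\big(A_{\tau,t}(\xi),x-\xi\big),\qquad A_{\tau,t}(\xi)=\int_\tau^ta_r(\xi)\,dr .
\]

\begin{theorem}[\bf Existence and estimates of the fundamental solution]\label{det}
Let Assumption \ref{a} hold. For $\tau<s<T$ and $\xi\in\R^d$, there is a unique $u^s\in\U_s$ such
that $\Hh u^s=0$ and $u^s_s=Z(s,\cdot;\tau,\xi)$. The limit
\begin{equation}\label{limit}
 \Gamma(t,x;\tau,\xi)=\lim_{s\downarrow\tau}u^s_t(x)
\end{equation}
exists, is Borel in $\xi$ and has property \eqref{initial}. As a function of $(t,x)$, it belongs to
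$\U_s$ for every $s>\tau$ and solves $\Hh\Gamma=0$. Moreover, for some constants $C,\mu$,
\begin{gather}
 C^{-1}G_{1/\mu}(t-\tau,x-\xi)\le\Gamma(t,x;\tau,\xi)\le CG_\mu(t-\tau,x-\xi),\label{d1}\\
 |\nabla_x^j\Gamma(t,x;\tau,\xi)|\le C(t-\tau)^{-j/2}G_\mu(t-\tau,x-\xi),\qquad j=1,2.\label{d2}
\end{gather}
\end{theorem}
In Gaussian bounds of this kind, $\mu$ can always be increased at the cost of changing $C$.

\subsection{Preliminary comparison and H\"older estimates}\label{prelim}
Taylor's formula and the equivalence of norms on quadratic polynomials give
\begin{equation}\label{interp}
 r^j|\nabla^jF(x)|\le C\Big(\sup_{B(x,r)}|F|+r^{2+\alpha}[\nabla^2F]_\alpha\Big),\qquad r>0,\ j=1,2 .
\end{equation}
Thus a sequence that converges uniformly and is bounded in $|\cdot|_{2+\alpha}$ converges in
$|\cdot|_2$. In particular, $\nabla u$ and $\nabla^2u$ are continuous in $(t,x)$ for $u\in\U_s$.

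\begin{lemma}[\bf Maximum principle]\label{max}
If $u\in\U_s$, $u_s\le0$ and $\Hh u\le0$ on the set $\{u>0\}$, then $u\le0$.
\end{lemma}
\begin{proof}
Let $\psi=e^{\Lambda t}(1+|x|^2)$, with $\Lambda$ so large that $\Hh\psi\ge1$. If $u$ is positive
somewhere, then $u/\psi$ attains a maximum $\kappa>0$ at a point $(t_0,x_0)$ with $t_0>s$. The
function $v=u-\kappa\psi$ is non-positive, and at that point $v=0$, $\nabla v=0$ and $\nabla^2v\le0$.
These three functions are continuous and the coefficients are bounded. So for $t$ near $t_0$ we have
$L_tv_t(x_0)\le\kappa/2$, and also $u_t(x_0)>0$. Therefore $\partial_tv_t(x_0)\le-\kappa/2$ for almost
every such $t$. This forces $v_t(x_0)>0$ just before $t_0$, a contradiction.
\end{proof}

\begin{lemma}[\bf Regular data]\label{cauchy}
If $f\in bC^\alpha_{s,T}$ and $|\varphi|_{2+\alpha}<\infty$, the problem $\Hh u=f$, $u_s=\varphi$ has
a unique solution $u\in\U_s$, and $\|u\|_{2+\alpha}\le C(\|f\|_\alpha+|\varphi|_{2+\alpha})$.
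\end{lemma}
\begin{proof}
Subtracting $\varphi$, we may assume that $\varphi=0$. We first prove the estimate, which implies
uniqueness. Let $P_h$ denote convolution with $G(hI,\cdot)$ and put $K=\|f\|_\alpha+\|u\|_2$. Fix $x$
and write the equation as $\partial_ru_r=\frac12a^{ij}_r(x)\partial_{ij}u_r+g_r$. The second-order
coefficients in $g_r$ vanish at $x$, so
\[
 |g_r(y)-g_r(x)|\le CK|y-x|^\alpha,\qquad y\in\R^d .
\]
For $h>0$, integrating the derivative of $r\mapsto G(hI+A_{r,t}(x),\cdot)*u_r$ gives
\[
 P_hu_t=\int_s^tG\big(hI+A_{r,t}(x),\cdot\big)*g_r\,dr .
\]
Differentiate these functions $j$ times, keeping the covariance fixed, and evaluate at $x$.
Derivatives of a Gaussian have zero integral, so we may replace $g_r$ with $g_r-g_r(x)$. We obtain
\[
 |\nabla^jP_hu_t(x)|\le CK\int_s^t(h+t-r)^{\frac{\alpha-j}2}dr\le CKh^{\frac{2+\alpha-j}2},\qquad j=3,4,
\]
and $x$ is arbitrary. Since $\partial_hP_h=\frac12\Delta P_h$, the case $j=4$ yields
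$|P_h\nabla^2u_t-\nabla^2u_t|_0\le CKh^{\alpha/2}$. The case $j=3$ then yields
\[
 |\nabla^2u_t(x)-\nabla^2u_t(y)|\le CK\big(h^{\frac\alpha2}+|x-y|h^{\frac{\alpha-1}2}\big).
\]
Taking $h=|x-y|^2$, we find $\|u\|_{2+\alpha}\le C(\|f\|_\alpha+\|u\|_2)$. By \eqref{interp} with
$r$ small, $\|u\|_2$ can be replaced here with $\|u\|_0$. Finally,
$|u_t|\le e^{(\lambda+1)t}\|f\|_0$ by Lemma \ref{max}. This proves the estimate.

Existence follows by the method of continuity. For $L=\frac12\Delta$, the function
$\int_s^tP_{t-r+h}f_r\,dr$ is a solution in $\U_s$ with right-hand side $P_hf$. As $h\to0$ it
converges uniformly and stays bounded in $\|\cdot\|_{2+\alpha}$, so by \eqref{interp} its limit solves
the problem. Now let $L^\nu=\frac{1-\nu}2\Delta+\nu L$, $0\le\nu\le1$. If $L^\nu$ has a solution
operator $R_\nu:f\mapsto u$, then
\[
 R_{\nu'}=R_\nu\big(I-(L^{\nu'}-L^\nu)R_\nu\big)^{-1}
\]
is one for $L^{\nu'}$. By the estimate, the inverse exists as a geometric series on $bC^\alpha_{s,T}$
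whenever $|\nu'-\nu|$ is below a fixed constant. We reach $\nu=1$ in finitely many steps.
\end{proof}

\begin{remark}\label{meas}
Suppose that the coefficients and data are jointly measurable in $(t,x)$ and an additional
parameter, with $\lambda$ fixed. Then so is $u$, because it is built from them by sums, products,
integrals, derivatives and pointwise limits. By uniqueness on $[s,t]$, the function $u_t$ depends
only on the coefficients and data up to time $t$.
\end{remark}

\begin{lemma}\label{smooth}
If $u\in\U_s$ and $\Hh u=0$, then
$[\nabla^2u_t]_\alpha\le C(t-s)^{-1-\alpha/2}\|u\|_0$ for $s<t\le T$.
\end{lemma}
\begin{proof}
A parabolic rescaling reduces the claim to $[s,t]=[0,1]$, with $\lambda$ replaced by
$(1+T)^2\lambda$. The function $v_r=r^2u_r$ satisfies $v_0=0$ and $\Hh v=2ru$. Lemma \ref{cauchy} and
Landau's inequality $|F|_1^2\le C|F|_0|F|_2$ give
\[
 \|v\|_{2+\alpha}\le C\sup_r r|u_r|_1\le C\|u\|_0^{1/2}\|v\|_{2}^{1/2}.
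\]
Hence $|u_1|_{2+\alpha}\le\|v\|_{2+\alpha}\le C\|u\|_0$.
\end{proof}

\subsection{Construction of the barriers}
After a translation we may take $(\tau,\xi)=(0,0)$. We write $Z=Z(t,x;0,0)$, $A_t=A_{0,t}(0)$ and
$G_\mu=G_\mu(t,x)$. Since $\lambda^{-1}tI\le A_t\le\lambda tI$, we have
\begin{equation}\label{Z}
 \lambda^{-d}G_{1/\lambda}\le Z\le\lambda^dG_\lambda .
\end{equation}

\begin{proposition}\label{barriers}
There are positive constants $C,\mu,\eta$ and positive functions $V,S$, belonging to $\U_s$ for every
$s>0$, such that
\begin{align}
 V&\le Ct^{\alpha/2}G_\mu, & \Hh V&\ge\frac\eta t\,V\ge|\Hh Z|,\label{V}\\
 C^{-1}G_{1/\mu}\le S&\le Z, & \Hh S&\le0\quad\text{on }\{S>Z-V\}.\label{S}
\end{align}
\end{proposition}
\begin{proof}
Put $\zeta=A_t^{-1}x$ and $q=|\zeta|^2+1/t$. Then
$\lambda^{-1}|x|/t\le|\zeta|\le\lambda|x|/t$ and $1+|\zeta|\le Cq$. From
\[
 \nabla Z=-\zeta Z,\qquad \nabla^2Z=(\zeta\zeta^*-A_t^{-1})Z,\qquad
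 \partial_tZ=\tfrac12\tr\big(a_t(0)\nabla^2Z\big)
\]
we obtain, for every $\theta>0$,
\begin{equation}\label{key}
 \frac{\Hh (Z^\theta)}{Z^\theta}=\frac\theta2\big\langle(a_t(0)-\theta a_t(x))\zeta,\zeta\big\rangle
 +\frac\theta2\tr\big((a_t(x)-a_t(0))A_t^{-1}\big)+\theta\langle b_t(x),\zeta\rangle-c_t(x).
\end{equation}

\emph{The error: $\theta=1$.} Let $\theta_1=1-\frac\alpha{2d}$. By \eqref{key},
\begin{equation}\label{error}
 |\Hh Z|\le C\big(|x|^\alpha q+|\zeta|+1\big)Z\le Ct^{\frac\alpha2-1}\Big(1+\frac{|x|^2}t\Big)^2Z
 \le Ct^{\frac\alpha4-1}Z^{\theta_1}.
\end{equation}
The last step uses $(1+|x|^2/t)^2Z^{\alpha/(2d)}\le Ct^{-\alpha/4}$, which follows from \eqref{Z}.

\emph{The supersolution: $\theta<1$.} For small constants $\theta_0\in(0,\theta_1)$ and $\rho>0$,
consider the two cases
\[
 \theta=\theta_0,\ x\in\R^d,\qquad\text{and}\qquad\theta=\theta_1,\ |x|\le\rho .
\]
The matrix $a_t(0)-\theta a_t(x)$ is at least $(\lambda^{-1}-\theta_0\lambda)I$ in the first case,
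and at least $((1-\theta_1)\lambda^{-1}-\lambda\rho^\alpha)I$ in the second. The trace term in
\eqref{key} is bounded in absolute value by $C\theta_0/t$ and $C\rho^\alpha/t$, respectively. So we
can fix $\theta_0$, $\rho$ and then $\eta\in(0,\frac\alpha{16}]$ such that, in both cases, the first
two terms of \eqref{key} add up to at least $3\eta|\zeta|^2-\frac\alpha{8t}$. The last two terms add
up to at least $-\eta|\zeta|^2-\Lambda$, for a constant $\Lambda>0$. Consequently the functions
\[
 V_i=e^{\Lambda t}t^{\alpha/4}Z^{\theta_i},\qquad i=0,1,
\]
satisfy $\Hh V_0\ge2\eta qV_0$ everywhere and $\Hh V_1\ge2\eta qV_1$ for $|x|\le\rho$.

For $|x|>\rho$ the kernel $Z$ is bounded, so $V_1\le CV_0$. There \eqref{key} gives
$\Hh V_1-\eta qV_1\ge-CqV_1\ge-C_1qV_0$. Hence $V=V_1+\eta^{-1}C_1V_0$ satisfies
$\Hh V\ge\eta qV\ge\eta V/t$ everywhere. By \eqref{error}, after multiplying $V$ by a constant we also
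have $\eta V/t\ge|\Hh Z|$. Finally, \eqref{Z} gives
\[
 V\le Ct^{\frac\alpha4-\frac{\theta_1d}2}e^{-\frac{\theta_0|x|^2}{2\lambda t}}
 =Ct^{\frac{\alpha-d}2}e^{-\frac{\theta_0|x|^2}{2\lambda t}},
\]
which completes the proof of \eqref{V}.

\emph{The subsolution: $\theta>1$.} By \eqref{Z} and \eqref{V}, there is a constant $t_*>0$ such that
$V\le Z/2$ on $\Pi=\{|x|^2\le t\le t_*\}$. Let
\[
 S=\delta e^{-\Lambda't}\,t^{(\theta-1)d/2}Z^\theta .
\]
By \eqref{key}, $\Hh S/S\le C_2\theta q-\frac{\theta^2}{2\lambda}|\zeta|^2-\Lambda'$, where $C_2\ge1$
does not depend on $\theta\ge1$. The choice $\theta=2\lambda(1+\lambda^2)C_2$ and
$\Lambda'=C_2\theta/t_*$ gives
\[
 \frac{\Hh S}S\le C_2\theta\Big(\frac1t-\frac{|x|^2}{t^2}-\frac1{t_*}\Big)\le0\qquad\text{outside }\Pi .
\]
Since $t^{d/2}Z$ is bounded, we can fix $\delta>0$ so that $S\le Z/2$ everywhere. Then $S\le Z-V$ on
$\Pi$. The lower bound for $S$ follows from \eqref{Z}, and \eqref{S} is proved.
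\end{proof}

\subsection{Proof of Theorem \ref{det}}
Lemma \ref{cauchy} provides the functions $u^s$. We keep $(\tau,\xi)=(0,0)$ until the last step.

\emph{Existence and two-sided bounds.} For $0<s'<s$, we claim that on $[s,T]\times\R^d$
\begin{equation}\label{three}
 |u^s-Z|\le V,\qquad u^s\ge S,\qquad |u^s-u^{s'}|\le(s/t)^\eta V .
\end{equation}
Each inequality is an application of Lemma \ref{max}. The first follows from $\Hh V\ge|\Hh Z|$. For
the second, $S\le Z=u^s$ at time $s$; and wherever $S>u^s$ we have $S>Z-V$, hence $\Hh(S-u^s)\le0$.
The third holds at time $s$, by the first one for $u^{s'}$, and it propagates because
$\Hh(t^{-\eta}V)\ge0$.

By the third inequality, $u^s$ converges uniformly on each strip $[t_0,T]\times\R^d$, $t_0>0$, as
$s\downarrow0$. By Lemma \ref{smooth} and \eqref{interp}, applied to $u^s-u^{s'}$, it also converges
in $\|\cdot\|_{2+\alpha}$ on each such strip. Passing to the limit in
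$u^s_t=u^s_{t_0}+\int_{t_0}^tL_ru^s_r\,dr$, we see that $\Gamma\in\U_{t_0}$ and $\Hh\Gamma=0$. The
first two inequalities in \eqref{three} become
\begin{equation}\label{asymp}
 |\Gamma-Z|\le Ct^{\alpha/2}G_\mu,\qquad\Gamma\ge C^{-1}G_{1/\mu},
\end{equation}
and \eqref{d1} follows.

\emph{Derivatives.} Fix $t$ and put $F(y)=t^{d/2}\Gamma(t,\sqrt t\,y;0,0)$. By \eqref{d1} and Lemma
\ref{smooth} with $s=t/2$,
\[
 \sup_{B(y,1)}|F|\le Ce^{-\frac{|y|^2}{4\mu}},\qquad[\nabla^2F]_\alpha\le C .
\]
Apply \eqref{interp} at $y$, with $r^{2+\alpha}=e^{-|y|^2/(4\mu)}$. We get
$|\nabla^jF(y)|\le Cr^\alpha\le Ce^{-\alpha|y|^2/(12\mu)}$ for $j=1,2$. This is \eqref{d2}, with
$6\mu/\alpha$ in place of $\mu$.

\emph{Initial condition.} By \eqref{limit} and Remark \ref{meas}, $\Gamma(t,x;\tau,\cdot)$ is Borel.
Put $h=t-\tau$ and $B(y)=h^{-1}A_{\tau,t}(y)$. With the substitution $y=x-\sqrt h\,z$,
\[
 \int_{\R^d}\Gamma(t,x;\tau,y)\varphi(y)\,dy-\varphi(\xi)
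 =\int_{\R^d}\Big(h^{d/2}\Gamma(t,x;\tau,y)\varphi(y)-G(B(x),z)\varphi(\xi)\Big)dz .
\]
By \eqref{asymp}, $h^{d/2}\Gamma(t,x;\tau,y)=G(B(y),z)+O(h^{\alpha/2})$. Moreover
$\lambda^{-1}I\le B\le\lambda I$ and $|B(y)-B(x)|\le\lambda|\sqrt h\,z|^\alpha$. So the integrand
tends to zero for each $z$ as $(t,x)\to(\tau,\xi)$. By \eqref{d1} and the growth condition on
$\varphi$, it is dominated by a fixed Gaussian function of $z$. This proves \eqref{initial}.\qed

\subsection{Proof of Theorem \ref{main}}\label{final}
By Theorem \ref{reduction}, the operator \eqref{L} a.s.\ satisfies Assumption \ref{a}, with a random
variable $\lambda$ that we may take integer-valued. Let $\Gamma$ be given by Theorem \ref{det} for
each such $\omega$, and define
\begin{equation}\label{formula}
 \bG(t,x;\tau,\xi)=\Gamma\big(t,X_t^{-1}(x);\tau,X_\tau^{-1}(\xi)\big)\,
 \big|\det\nabla (X_\tau^{-1})(\xi)\big| .
\end{equation}

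We first check adaptedness. Fix $\tau<t$, and note that the definition \eqref{limit} does not involve
$\lambda$. Apply Remark \ref{meas} on the set $\{\lambda\le n\}$, endowed with the trace of $\F_t$.
It shows that on this set $\Gamma(t,\cdot;\tau,\cdot)$ agrees with an
$\F_t\otimes\mathcal{B}(\R^{2d})$-measurable function. Since $n$ is arbitrary and $\F_t$ is complete,
$\Gamma(t,\cdot;\tau,\cdot)$ is itself measurable in this sense.

Thus, for fixed $(\tau,\xi)$, the field $v_t(y)=\bG(t,X_t(y);\tau,\xi)$ is adapted and continuous for
$t>\tau$, hence predictable. It belongs to $\U_s$ for all $s>\tau$ and solves $dv_t=L_tv_t\,dt$.
Theorem \ref{reduction} gives property i) of Definition \ref{def}.

By Proposition \ref{flow}, all the maps $X_t$ and $X_t^{-1}$ have a common random Lipschitz constant
$K\ge1$. In particular, $\varphi\circ X_\tau$ is non-rapidly increasing whenever $\varphi$ is. A
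change of variables and Theorem \ref{det} give, as $(t,x)\to(\tau,\xi)$,
\[
 \int_{\R^d}\bG(t,x;\tau,y)\varphi(y)\,dy
 =\int_{\R^d}\Gamma\big(t,X_t^{-1}(x);\tau,z\big)\varphi(X_\tau(z))\,dz\longrightarrow\varphi(\xi),
\]
which is property ii).

Finally, the determinant factor in \eqref{formula} lies between $K^{-d}$ and $K^d$. Since
$X_{\tau,t}^{-1}=X_\tau\circ X_t^{-1}$,
\[
 K^{-1}\big|X_{\tau,t}^{-1}(x)-\xi\big|\le\big|X_t^{-1}(x)-X_\tau^{-1}(\xi)\big|
 \le K\big|X_{\tau,t}^{-1}(x)-\xi\big| .
\]
Hence \eqref{d1} implies \eqref{m1} with $\mu_1=K^2\mu$. The first two derivatives of $X_t^{-1}$ are
bounded uniformly in $(t,x)$, because $\nabla(X_t^{-1})=Y_t\circ X_t^{-1}$ and $\|Y\|_1<\infty$. So
\eqref{m2} follows from \eqref{d2}, the chain rule and the inequality
$(t-\tau)^{-1/2}\le\sqrt T(t-\tau)^{-1}$. Neither the constants nor the exceptional null set in these
bounds depend on $(t,x,\tau,\xi)$.\qed

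\begin{thebibliography}{99}

\bibitem{Brandt} A. Brandt, Interior Schauder estimates for parabolic differential- (or difference-)
equations via the maximum principle, \emph{Israel J. Math.} 7 (1969), 254--262.

\bibitem{CHM} P.-\'E. Chaudru de Raynal, I. Honor\'e and S. Menozzi, Sharp Schauder estimates for
some degenerate Kolmogorov equations, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 22 (2021).

\bibitem{CHN} K. Chen, R. Hu and Q.-H. Nguyen, Well-posedness for local and nonlocal quasilinear
evolution equations in fluids and geometry, arXiv:2407.05313.

\bibitem{CM} M. Choulli and G. Metafune, Two-sided Gaussian bounds for fundamental solutions of
non-divergence form parabolic operators with H\"older continuous coefficients, arXiv:1908.11054.

\bibitem{DKL} H. Dong, S. Kim and S. Lee, Estimates for fundamental solutions of parabolic equations
in non-divergence form, arXiv:2201.03811.

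\bibitem{Esc} L. Escauriaza, Bounds for the fundamental solution of elliptic and parabolic equations
in nondivergence form, \emph{Comm. Partial Differential Equations} 25 (2000), 821--845.

\bibitem{FS} E. B. Fabes and D. W. Stroock, A new proof of Moser's parabolic Harnack inequality using
the old ideas of Nash, \emph{Arch. Rational Mech. Anal.} 96 (1986), 327--338.

\bibitem{Friedman} A. Friedman, \emph{Partial Differential Equations of Parabolic Type},
Prentice-Hall, 1964.

\bibitem{GS} D. Gilbarg and J. Serrin, On isolated singularities of solutions of second order
elliptic differential equations, \emph{J. Analyse Math.} 4 (1955/56), 309--340.

\bibitem{IKO} A. M. Il'in, A. S. Kalashnikov and O. A. Oleinik, Second-order linear equations of
parabolic type, \emph{Uspehi Mat. Nauk} 17 (1962), no. 3, 3--146.

\bibitem{KLS} S. Kim, S. Lee and G. Sakellaris, Two-sided Gaussian estimates for fundamental
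solutions of second-order parabolic equations in non-divergence form, arXiv:2505.12659.

\bibitem{Krylov} N. V. Krylov, On the It\^o-Wentzell formula for distribution-valued processes and
related topics, \emph{Probab. Theory Related Fields} 150 (2011), 295--319; arXiv:0904.2752.

\bibitem{KP} N. V. Krylov and E. Priola, Elliptic and parabolic second-order PDEs with growing
coefficients, \emph{Comm. Partial Differential Equations} 35 (2010), 1--22.

\bibitem{Kunita} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge
University Press, 1990.

\bibitem{Lorenzi} L. Lorenzi, Optimal Schauder estimates for parabolic problems with data measurable
with respect to time, \emph{SIAM J. Math. Anal.} 32 (2000), 588--615.

\bibitem{PP} A. Pascucci and A. Pesce, The parametrix method for parabolic SPDEs, arXiv preprint,
March 2018.

\bibitem{PP2} A. Pascucci and A. Pesce, On stochastic Langevin and Fokker-Planck equations: the
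two-dimensional case, arXiv:1910.05301.

\bibitem{Trudinger} N. S. Trudinger, A new approach to the Schauder estimates for linear elliptic
equations, \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.} 14 (1986), 52--59.

\end{thebibliography}
\end{document}
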